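\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Generating the level $L$ mapping class group]{Generating the Level $L$ Mapping Class Group by the Least Number of Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for $g\geq1021$ and every $L\geq2$, the least number of generators of the level $L$ mapping class group of a closed orientable surface of genus $g$. It is $(4g^3-g)/3$ if $4\nmid L$, and it is larger by $2g^2+g-1$ if $4\mid L$. We also determine this number for surfaces with one boundary component or one puncture.
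\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed connected oriented surface of genus $g$, and let $\Sigma_g^1$ be the corresponding surface with one boundary component. For $L\geq2$, the level $L$ mapping class group $\Mod(\Sigma_g)[L]$ consists of the mapping classes that act trivially on $H_1(\Sigma_g;\Z/L)$, and similarly for $\Sigma_g^1$. This paper is about the least number $d(\,\cdot\,)$ of generators of these groups.

The index of the level $L$ subgroup is roughly $L^{2g^2+g}$, so Schreier's formula gives a very poor bound. A better one comes from the Torelli group. Johnson~\cite{j5} proved that the Torelli group is finitely generated for $g\geq3$, Putman~\cite{p1} found a generating set of cubic size, and Church and Putman~\cite{cp} reduced the size to $42\binom g3$. Adding generators of the congruence subgroup of $\Sp(2g,\Z)$ gives about $7g^3$ generators for $\Mod(\Sigma_g)[L]$. In the other direction, Sato~\cite{sa} and Putman~\cite{p2,p3} computed the abelianization for $4\nmid L$, and it needs about $\frac43g^3$ generators.

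Johnson asked whether the Torelli group can be generated by as few elements as its abelianization (see~\cite[Section 5]{ma}). We consider the same question for the level subgroups. For the level $2$ subgroup of a nonorientable surface it was answered by Hirose and Sato~\cite{his}, following Szepietowski~\cite{sz}. For orientable surfaces of large genus the answer does not seem to have been known for any $L\geq 2$. We first state it for the levels not divisible by four (see Theorems~\ref{lower}, \ref{bordered} and~\ref{closed}).

\begin{thma}
If $g\geq1021$ and $4\nmid L$, then
\[
d\big(\Mod(\Sigma_g)[L]\big)=\frac{4g^3-g}{3}
\quad\text{and}\quad
d\big(\Mod(\Sigma_g^1)[L]\big)=\frac{4g^3+5g}{3}.
\]
\end{thma}

At the other levels the Birman--Craggs--Johnson homomorphism forces additional generators. The same three theorems give the following.

\begin{thmb}
If $g\geq1021$ and $4\mid L$, then
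\[
d\big(\Mod(\Sigma_g)[L]\big)=\frac{4g^3+6g^2+2g-3}{3}
\quad\text{and}\quad
d\big(\Mod(\Sigma_g^1)[L]\big)=\frac{4g^3+6g^2+8g}{3}.
\]
\end{thmb}

The lower bounds hold for every $g\geq3$. The number $1021$ comes from a count in the construction of the generators, and we do not decide the cases $3\leq g\leq1020$.

The construction rests on an idea that Altun\"oz, Pamuk and Y\i ld\i z~\cite{apy} used to generate the mapping class group of a nonorientable surface by two elements; see also Korkmaz~\cite{ko} and Baykur and Korkmaz~\cite{bk}. One multiplies several mapping classes with disjoint supports into a single generator. The factors are then recovered by conjugating with a second product that overlaps the first in only one place. In~\cite{apy} the second product is a rotated copy of the first. A level subgroup contains no rotation that permutes the handles. We therefore write both products into the generating set, attaching them to generators that the abelianization requires anyway.

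Together with the Birman exact sequence, the results above also settle the case of the once-punctured surface $\Sigma_{g,*}$.

\begin{corc}
Let $g\geq1021$ and $L\geq2$. Then $d(\Mod(\Sigma_{g,*})[L])=d(\Mod(\Sigma_g)[L])+2g$. For each of $\Sigma_g$, $\Sigma_{g,*}$ and $\Sigma_g^1$, the level $L$ mapping class group can be generated by as few elements as its abelianization.
\end{corc}

\section{Preliminaries}\label{prelim}

We use the following model of $\Sigma_g^1$. Mark points $1,\dots,g$ in cyclic order on a circle inside a disk. Remove a small disk around each point $i$ and glue in a one-holed torus $h_i$, which we call a \emph{handle}. For $S\subset\{1,\dots,g\}$, let $\Sigma_S$ be the union of the handles $h_i$, $i\in S$, with a thin neighbourhood of the convex hull of their holes. It has genus $|S|$ and one boundary component.

Fix $L\geq2$. Put $\Gamma=\Mod(\Sigma_g^1)[L]$, and let $\I\leq\Gamma$ be the Torelli group. We write $\Gamma_S$ and $\I_S$ for the level $L$ subgroup and the Torelli group of $\Sigma_S$, viewed as subgroups of $\Gamma$. The Dehn twist about a curve $c$ is denoted by $t_c$.

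The mapping class group of a disk with holes in convex position is generated by the twists about the curves surrounding the convex hulls of one or two holes; this is the usual generating set of the framed pure braid group~\cite[Chapter 9]{fm}. Let $P$ be this group for the $g$-holed disk above. It lies in the subgroup generated by the groups $\I_{\{i,j\}}$. The following properties will be used throughout.
\begin{itemize}
\item \textit{Inclusion:} If $S\subset S'$, then $\Gamma_S\leq\Gamma_{S'}$.
\item \textit{Commutativity:} If $J$ is an interval of consecutive indices disjoint from $S$, then $\Gamma_J$ and $\Gamma_S$ commute.
\item \textit{Conjugation:} If $S_1,\dots,S_n$ are disjoint subsets of an interval $J$, then there are $f_1,\dots,f_n\in P$ such that the $f_i(\Sigma_{S_i})$ are disjoint subsurfaces of $\Sigma_J$.
\end{itemize}
The last property holds because two curves in the holed disk that surround the same holes differ by an element of $P$.

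Let $a_i,b_i$ be curves in $h_i$ that meet once. They give a symplectic basis of $H=H_1(\Sigma_g^1;\Z)$. Let $B_3$ be the $\F_2$-vector space of square-free polynomials of degree at most three in the variables $\bar a_i,\bar b_i$. We need the following results on the Torelli group.

\begin{itemize}
\item[(T1)] For $g\geq3$, the group $\I$ is generated by bounding pair maps~\cite{j1}, and it acts transitively on the oriented nonseparating curves in a given homology class~\cite{j4}. For $g=3$ it is generated by $42$ elements~\cite{j5}.
\item[(T2)] The Johnson homomorphism $\tau\colon\I\to\Lambda^3H$ and the Birman--Craggs--Johnson homomorphism $\sigma\colon\I\to B_3$ are onto for $g\geq2$, and they are compatible with the inclusions of the $\Sigma_S$~\cite{j2,j3}. For $g\geq3$ we have $\ker\tau\cap\ker\sigma=[\I,\I]$. Moreover, $\tau$ induces $H_1(\I;\F_p)\cong\Lambda^3H\otimes\F_p$ for odd $p$, and $\sigma$ induces $H_1(\I;\F_2)\cong B_3$~\cite{j6}.
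\item[(T3)] The homomorphism $\tau$ vanishes on twists about separating curves, and $\sigma(t_{\partial h_m})=\bar a_m\bar b_m$. If disjoint nonseparating curves $a$ and $c$ bound a pair of pants together with $\partial h_m$, then $\tau(t_ct_a^{-1})=\pm a\wedge a_m\wedge b_m$ and $\sigma(t_ct_a^{-1})=\bar a_m\bar b_m(\bar a+1)$~\cite{j2,j3}.
\item[(T4)] For $g\geq3$, the group $\I$ is generated by the Torelli groups of $\binom g3$ subsurfaces, one of the form $f(\Sigma_T)$ with $f\in P$ for each triple $T$~\cite[Proposition 4.5]{cp}.
\end{itemize}

Let $\Sp(L)\leq\Sp(2g,\Z)$ be the principal congruence subgroup of level $L$, so that $\Gamma/\I=\Sp(L)$. For $g\geq3$, Sato~\cite{sa} proved that
\begin{equation}\label{spab}
H_1(\Sp(L))\cong
\begin{cases}
(\Z/L)^{2g^2+g}&\text{if $L$ is odd,}\\
(\Z/L)^{2g^2-g}\oplus(\Z/2L)^{2g}&\text{if $L$ is even.}
\end{cases}
\end{equation}
For a prime $p\mid L$, the rule $A\mapsto(A-I)/L$ defines a homomorphism from $\Sp(L)$ to $\mathfrak{sp}_{2g}(\F_p)$. Using the intersection form, we identify the target with the space of symmetric matrices.

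Let $X_L\subset\Sp(L)$ consist of the $L$-th powers of the $2g^2$ elementary root matrices and the $L$-th powers of the $g$ transvections along the classes $a_i+b_i$. Each element of $X_L$ involves at most two handles, and $X_L$ maps to a basis of $\mathfrak{sp}_{2g}(\F_p)$. By~\eqref{spab}, it follows that
\[
H_1(\Sp(L);\F_p)\cong\mathfrak{sp}_{2g}(\F_p)\qquad(p\mid L)
\]
and that $X_L$ generates $H_1(\Sp(L))$.

We close this section with the generating set from which our construction starts. The argument for $\Sp(L)$ is a standard use of the congruence subgroup property; compare~\cite{sv}.

\begin{theorem}\label{start}
For $g\geq3$, the group $\Gamma$ is generated by the subgroups $\Gamma_{\{i,j\}}$ and the subgroups $\I_T$ with $|T|=3$. Each $\Gamma_T$ with $|T|=3$ is generated by $63$ elements.
\end{theorem}
\begin{proof}
We first show that $X_L$ generates $\Sp(L)$. By a theorem of Tits~\cite{ti}, the $L$-th powers of the root matrices generate a subgroup of finite index in $\Sp(2g,\Z)$. By the congruence subgroup property~\cite{bms}, the group $\langle X_L\rangle$ therefore contains $\Sp(M)$ for some multiple $M$ of $L$. Let $M'$ be the largest divisor of $M$ prime to $L$. Then
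\[
\Sp(L)/\Sp(M)=U\times\Sp(2g,\Z/M'),
\]
where $U$ is nilpotent. Let $E$ be the image of $\langle X_L\rangle$ in this group. It projects onto the second factor, because $L$ is a unit modulo $M'$. That factor is perfect, so a late term of the lower central series of $E$ equals $1\times\Sp(2g,\Z/M')$. The group $E$ also projects onto $U$, since $U$ is nilpotent and $X_L$ generates its abelianization. Hence $\langle X_L\rangle=\Sp(L)$.

Every element of $X_L$ lifts to some $\Gamma_{\{i,j\}}$, and these groups generate a subgroup containing $P$. The first assertion now follows from (T4). In genus three, $|X_L|=21$, and the second assertion follows from (T1).
\end{proof}

\section{Abelian quotients of $\Mod(\Sigma_g^1)[L]$}\label{abelian}

In this section $g\geq3$ is arbitrary. For a prime $p\mid L$, put
\[
W_p=\begin{cases}
B_3/\langle1\rangle&\text{if $p=2$ and $4\mid L$,}\\
\Lambda^3H\otimes\F_p&\text{otherwise.}
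\end{cases}
\]
This is a quotient of $\I$ through $\sigma$ or $\tau$. For $4\nmid L$, the next theorem is essentially contained in~\cite{sa,p2,p3}. We need it for all levels and already in genus three, so we derive it from the following known results. The comparison of the divisibility of the class $\lambda$ on $\Gamma$ and on $\Sp(L)$ is an idea from~\cite{p3}.

\begin{itemize}
\item[(A1)] The reduction of $\tau$ modulo $L$ extends to a homomorphism from $\Gamma$ to a $\Z/L$-module containing $\Lambda^3H\otimes\Z/L$~\cite{ka,bfp}.
\item[(A2)] $H_1(\Mod(\Sigma_g^1)[2])\cong(\Z/2)^{\binom{2g}3}\oplus(\Z/4)^{\binom{2g}2}\oplus(\Z/8)^{2g}$~\cite{sa}.
\item[(A3)] Let $\lambda\in H^2(\Sp(2g,\Z);\Z)$ be the class of the central extension by $\Z$ induced by the universal cover of $\Sp(2g,\mathbb R)$. Every subgroup of finite index in this extension contains $2\Z$~\cite{de}. The signature of a $\Sigma_g$-bundle over a closed oriented surface is $\pm4$ times the value of $\lambda$ on the base~\cite{me}.
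\end{itemize}

\begin{theorem}\label{homology}
The group $H_1(\Gamma)$ is finite, and every prime dividing its order divides $L$. For each prime $p\mid L$, the inclusion $\I\leq\Gamma$ induces an exact sequence
\[
0\longrightarrow W_p\longrightarrow H_1(\Gamma;\F_p)\longrightarrow\mathfrak{sp}_{2g}(\F_p)\longrightarrow0.
\]
\end{theorem}
\begin{proof}
Let $t_at_c^{-1}$ be a bounding pair map. By (T1) there is $f\in\I$ with $f(a)=c$, and so
\begin{equation}\label{power}
(t_at_c^{-1})^L=t_a^Lft_a^{-L}f^{-1}\in[\Gamma,\I].
\end{equation}
Thus the image of $\I$ in $H_1(\Gamma)$ has exponent dividing $L$. Together with~\eqref{spab}, this proves the first assertion. It remains to identify the image of $\I$ in $H_1(\Gamma;\F_p)$. For odd $p$ it is $W_p$, by (T2) and by (A1) applied to the level $p$ subgroup. From now on $L$ is even and $p=2$. Write $\Gamma_2$ and $\Gamma_4$ for the subgroups of levels $2$ and $4$.

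We begin by showing that the image of $\I$ in $H_1(\Gamma_2)$ is $B_3/\langle1\rangle$. By~\eqref{power} and (T2), it is a quotient of $B_3$. By~\eqref{spab} and (A2), its dimension is $\binom{2g}3+\binom{2g}2+2g=\dim B_3-1$. Hence exactly one nonzero polynomial $\kappa_g\in B_3$ dies. The inclusion of any $\Sigma_T$ with $|T|=3$ takes $\kappa_3$ to $\kappa_g$. For $g\geq4$, no handle belongs to all triples, so $\kappa_g$ involves no variable. Therefore $\kappa_g=1$ for all $g\geq3$.

Next we find $f\in\I\cap[\Gamma,\Gamma]$ with $\sigma(f)=1$. Let $\widetilde{\Sp}(L)$ be the preimage of $\Sp(L)$ in the extension of (A3). Its abelianization is finitely generated, hence residually finite, so $2\Z$ dies in it. The exact sequence
\[
H_2(\Sp(L))\xrightarrow{\ \lambda\ }\Z\longrightarrow H_1(\widetilde{\Sp}(L))
\]
then gives a class $z\in H_2(\Sp(L))$ with $\lambda(z)=2$. On the other hand, a class in $H_2(\Gamma)$ is represented by a $\Sigma_g$-bundle over a closed oriented surface that contains a trivial subbundle of disks. Its monodromy preserves every spin structure of the fibre, so its total space is spin. By Rochlin's theorem its signature is divisible by $16$, and thus $\lambda$ takes values in $4\Z$ on $H_2(\Gamma)$. Consequently $z$ does not come from $H_2(\Gamma)$. By the exact sequence
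\[
H_2(\Gamma)\longrightarrow H_2(\Sp(L))\longrightarrow\I/[\Gamma,\I]\longrightarrow H_1(\Gamma),
\]
there is $f\in\I\cap[\Gamma,\Gamma]$ outside $[\Gamma,\I]$. By (A1), $\tau(f)$ is divisible by $L$. Multiplying $f$ by $L$-th powers of bounding pair maps and using~\eqref{power}, we may assume that $\tau(f)=0$. Then $\sigma(f)\neq0$ by (T2). Since $f$ dies in $H_1(\Gamma_2)$, we get $\sigma(f)=1$.

Suppose that $4\nmid L$, and let $E$ be the $2$-primary quotient of $H_1(\Gamma)$. By~\eqref{power} and the last paragraph, the image of $\I$ in $E$ is a quotient of $B_3/\langle1\rangle$. It therefore maps isomorphically onto the image of $\I$ in $H_1(\Gamma_2)$. The map from the $2$-primary part of $H_1(\Sp(L))$ to $H_1(\Sp(2))$ is onto, since modulo $2$ it is multiplication by the odd number $L/2$ on $\mathfrak{sp}_{2g}(\F_2)$. By~\eqref{spab} it is an isomorphism. Hence $E\cong H_1(\Gamma_2)$, and (A2) shows that the image of $\I$ in $H_1(\Gamma;\F_2)$ has dimension
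\[
\binom{2g}3+\binom{2g}2+2g-(2g^2+g)=\binom{2g}3.
\]
By (A1) for level $2$, this image is $\Lambda^3H\otimes\F_2$.

Finally, suppose that $4\mid L$. We know that the constant polynomial dies in $H_1(\Gamma;\F_2)$. Conversely, suppose that $f\in\I$ dies there. Then $[f]=2y$ for some $y\in H_1(\Gamma_4)$. The image of $y$ in $H_1(\Sp(4))$ has order at most two, so it is divisible by $2$ by~\eqref{spab}. Thus $y=2w+i$ with $w\in H_1(\Gamma_4)$ and $i$ coming from $\I$. Now pass to $H_1(\Gamma_2)$. There $w$ maps to zero in $H_1(\Sp(2);\F_2)$, so $w=2v+i'$ with $i'$ coming from $\I$. It follows from (A2) and~\eqref{power} that
\[
[f]=8v+4i'+2i=0\quad\text{in }H_1(\Gamma_2).
\]
Hence $\sigma(f)$ is constant, and the image of $\I$ is $B_3/\langle1\rangle$.
\end{proof}

The spaces $W_p$ and $\mathfrak{sp}_{2g}(\F_p)$ have standard bases indexed by monomials in the $a_i$ and $b_i$. The \emph{support} of a monomial is the set of handles that it involves. The number of monomials with a prescribed support is as follows.
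\[
\begin{array}{c|ccc}
&\text{one handle}&\text{two handles}&\text{three handles}\\ \hline
\Lambda^3H\otimes\F_p&0&4&8\\
B_3/\langle1\rangle&3&8&8\\
\mathfrak{sp}_{2g}(\F_p)&3&4&0
\end{array}
\]
Put $(w_1,w_2,\epsilon)=(3,8,0)$ if $4\nmid L$, and $(w_1,w_2,\epsilon)=(6,12,1)$ if $4\mid L$. Define
\[
N=w_1g+w_2\binom g2+8\binom g3=\frac{4g^3+5g}3+\epsilon(2g^2+g).
\]
The numbers in Theorems A and B are $N-2g-\epsilon$ and $N$.

Let $\D$ be the kernel of the surjection $\Gamma\to\Mod(\Sigma_g)[L]$ obtained by capping the boundary. It lies in $\I$ and is the fundamental group of the unit tangent bundle of $\Sigma_g$~\cite[Section 4.2]{fm}. In particular, it is generated by the boundary twist and $2g$ further elements.

\begin{theorem}\label{lower}
For $g\geq3$, the abelianization of $\Mod(\Sigma_g^1)[L]$ needs at least $N$ generators, and that of $\Mod(\Sigma_g)[L]$ needs at least $N-2g-\epsilon$.
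\end{theorem}
\begin{proof}
Let $p$ be the least prime dividing $L$. By Theorem~\ref{homology} and the table, $H_1(\Gamma;\F_p)$ has dimension $N$. For the closed surface we divide by the image of $\D$. If $4\nmid L$, the boundary twist dies in $W_p$ by (T3). So this image has dimension at most $2g+\epsilon$.
\end{proof}

\section{A generating set for $\Mod(\Sigma_g^1)[L]$}\label{generating}

The first lemma is the form in which we use the idea of~\cite{apy}.

\begin{lemma}\label{split}
Let $Q$, $Q_1$, $Q_2$ be pairwise commuting subgroups of a group, and let $\{u_s\}$ and $\{u'_s\}$ be generating sets of $Q$. For any $y_s\in Q_1$ and $y'_s\in Q_2$, the subgroup generated by the elements $u_sy_s$ and $u'_sy'_s$ contains $[Q,Q]$.
\end{lemma}
\begin{proof}
Given $q,q'\in Q$, the subgroup contains elements $qy$ and $q'y'$ with $y\in Q_1$ and $y'\in Q_2$. Their commutator is $[q,q']$.
\end{proof}

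The second lemma is a relative and effective version of a theorem of Wiegold and Wilson~\cite{ww} on generators of direct powers.

\begin{lemma}\label{direct}
Let $Q$ be a group generated by $48$ elements. Let $K$ be a subgroup such that $A=Q/K[Q,Q]$ is generated by $8$ elements. If $n\geq84$, then $Q^n$ is generated by $K^n$ and $8n$ further elements.
\end{lemma}
\begin{proof}
Using the Smith normal form and Nielsen moves, we can choose $48$ generators of $Q$ so that $40$ of them map to zero in $A$. Let $x_1,\dots,x_8$ be the others. Their images $\bar x_\alpha$ generate $A$.

Say that an array $(u_{\alpha,q})$, where $1\leq\alpha\leq8$ and $1\leq q\leq6$, has \emph{type} $c\in\Z^6$ if its entries generate $Q$ and $u_{\alpha,q}$ maps to $c_q\bar x_\alpha$ in $A$. Let $e_1,\dots,e_6$ be the standard basis of $\Z^6$. Our generators form an array of type $e_1$. Permuting its columns, inverting the first column, and multiplying the second column by the inverted first one, we obtain arrays of the types $e_q$, $-e_1$ and $-e_1-e_2$.

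Let $m=\lfloor n/6\rfloor\geq14$. The $6m$ pairs $\{v,v+q\}$, where $v\in\Z/m$ and $1\leq q\leq6$, are distinct. We call them the \emph{main edges}. Since $\binom m2\geq6m+7$, we can add $n-6m$ \emph{extra edges} to obtain a simple graph on $\Z/m$ with $n$ edges. Index the factors of $Q^n$ by these edges.

We place an array at each end of each edge. On the main edge $\{v,v+q\}$, use type $e_q$ at $v$ and type $-e_1$ at $v+q$. The one exception is the edge $\{0,1\}$, where we use type $-e_1-e_2$ at the vertex $1$. On the extra edges use type $e_1$ at both ends.

Define $y_{v,\alpha,q}\in Q^n$ as follows. Its coordinate at an edge containing $v$ is the $(\alpha,q)$ entry of the array at the end $v$ of that edge, and its other coordinates are trivial. For each extra edge, take also the elements $x_1,\dots,x_8$ of the corresponding factor. This makes $48m+8(n-6m)=8n$ elements. Let $G$ be the subgroup generated by them and $K^n$.

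Consider an edge $\{v,w\}$. The elements $y_{v,\alpha,q}$ and the elements $y_{w,\alpha,q}$ have only this coordinate in common, and there each family generates $Q$. By Lemma~\ref{split}, $G$ contains the commutator subgroup of this factor. Hence $G$ contains $(K[Q,Q])^n$ and the factors of the extra edges.

It remains to see that $G$ maps onto the product of the copies of $A$ indexed by the main edges. For fixed $\alpha$, the images of the $6m$ elements $y_{v,\alpha,q}$ are expressed in terms of the $6m$ copies of $\bar x_\alpha$ by a square integer matrix, whose entries are given by the types. Suppose that a combination of its rows, with coefficients $t_{v,q}$ in some field, is zero. Then
\[
t_{v,q}=t_{v+q,1}\quad\text{for }(v,q)\neq(0,1),\qquad t_{0,1}=t_{1,1}+t_{1,2}.
\]
The first equations show that all the $t_{v,q}$ are equal, and the last shows that they vanish. The determinant is thus nonzero modulo every prime, so it is $\pm1$. Hence $G=Q^n$.
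\end{proof}

A triple of handles will be called \emph{initial} if it contains the handle $1$. Every pair of handles lies in an initial triple. There are $\binom{g-1}3$ other triples, and by Theorem~\ref{homology} we must spend eight generators on each of them. The next theorem shows that these generators can also supply the commutator subgroups of all the initial triples.

\begin{theorem}\label{packing}
For $g\geq1021$, there is a set $Y\subset\Gamma$ of at most $8\binom{g-1}3$ elements with the following properties.
\begin{enumerate}
\item The subgroup $\langle Y\rangle$ contains $[\Gamma_T,\Gamma_T]$ for every initial triple $T$.
\item The set $Y$ and the subgroups $\Gamma_T$, for $T$ initial, generate $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=\lfloor(g-1)/4\rfloor\geq255$. Divide $\{2,\dots,g\}$ into four intervals $J_1,\dots,J_4$, each of size $n$ or $n+1$. By a \emph{matching} we mean a family of pairwise disjoint triples. We first partition the non-initial triples into matchings of size at least $84$.

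Baranyai's theorem~\cite{ba} says, in particular, that the triples of a set $J$ can be partitioned into matchings of any prescribed sizes that are at most $|J|/3$ and add up to $\binom{|J|}3$. We use it to partition the triples contained in each $J_k$ into matchings of sizes $84$ and $85$.

At least $\binom{g-1}3-4\binom{n+1}3\geq\frac9{10}\binom{g-1}3$ non-initial triples remain, and each of them meets fewer than $c=3\binom{g-2}2$ others. By the Hajnal--Szemer\'edi theorem~\cite{hs}, a graph with all degrees less than $c$ has a proper colouring with $c$ colours in which the class sizes differ by at most one. So the remaining triples split into matchings of size at least $\lfloor(g-1)/10\rfloor\geq84$.

Let $Q$ be the Torelli group of $\Sigma_{\{1,2,3\}}$, and let $K$ be the subgroup generated by $\I_{\{1,2\}}$, $\I_{\{1,3\}}$ and $\I_{\{2,3\}}$. By (T1), $Q$ is generated by $42$ elements. By (T2), for every prime $p$, the quotient of $H_1(Q;\F_p)$ by the image of $K$ is spanned by the eight monomials that involve all three handles. Thus $Q/K[Q,Q]$ is generated by eight elements, and Lemma~\ref{direct} applies.

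For each matching $\mathcal M$ of our partition, choose elements $f_T\in P$, for $T\in\mathcal M$, such that the subsurfaces $f_T(\Sigma_T)$ are disjoint. If $\mathcal M$ consists of triples in one interval $J_k$, choose these subsurfaces inside $\Sigma_{J_k}$. The groups $f_T\I_Tf_T^{-1}$ commute, so they define a homomorphism $Q^{|\mathcal M|}\to\Gamma$. Take the images of the $8|\mathcal M|$ elements provided by Lemma~\ref{direct}. Doing this for all the matchings gives a list $Y_0$ of $8\binom{g-1}3$ elements. At least $8\binom n3$ entries of the list lie in each $\Gamma_{J_k}$.

Let $G_0$ be the subgroup generated by $Y_0$ and the $\Gamma_T$ with $T$ initial. It contains every $\Gamma_{\{i,j\}}$. Hence it contains $P$ and the image of $K^{|\mathcal M|}$ for each $\mathcal M$. By Lemma~\ref{direct}, it contains $f_T\I_Tf_T^{-1}$, and therefore $\I_T$, for every non-initial triple $T$. Theorem~\ref{start} now gives $G_0=\Gamma$.

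Finally we modify $Y_0$. An initial triple $T$ is disjoint from at least two of the four intervals. Choose two such intervals $J$ and $J'$. The groups $\Gamma_T$, $\Gamma_J$ and $\Gamma_{J'}$ commute pairwise. Let $u_1,\dots,u_{63}$ generate $\Gamma_T$, as in Theorem~\ref{start}. Choose entries $y_1,\dots,y_{63}$ of $Y_0$ lying in $\Gamma_J$ and entries $y'_1,\dots,y'_{63}$ lying in $\Gamma_{J'}$, and make the replacements
\[
y_s\longmapsto u_sy_s,\qquad y'_s\longmapsto u_sy'_s.
\]
We can do this for all the initial triples without using any entry twice. Indeed, each interval is disjoint from at most $\binom{3n+3}2$ initial triples, and
\[
63\binom{3n+3}2\leq8\binom n3\qquad\text{for }n\geq255.
\]
Let $Y$ be the resulting set. Property (1) follows from Lemma~\ref{split}. Each entry was multiplied by an element of some $\Gamma_T$ with $T$ initial, so the group in (2) is $G_0=\Gamma$.
\end{proof}

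\begin{theorem}\label{bordered}
For $g\geq1021$, the group $\Mod(\Sigma_g^1)[L]$ is generated by $N$ elements.
\end{theorem}
\begin{proof}
Order the initial triples $\{1,j,k\}$, where $1<j<k$, first by $k$ and then by $j$. Starting with the set $Y$ of Theorem~\ref{packing}, we go through these triples in order. At the triple $T$ we add enough elements for the subgroup $G$ generated so far to contain $\Gamma_T$.

Call a pair in $T$ \emph{old} if it lies in an earlier triple. When we reach $T$, the subgroup $G$ contains $[\Gamma_T,\Gamma_T]$ and the groups $\Gamma_S$ of the old pairs $S$. Let $A_T$ be the quotient of $H_1(\Gamma_T)$ by the images of these groups. It suffices to add lifts of $d(A_T)=\max_p\dim(A_T\otimes\F_p)$ generators of $A_T$.

We apply Theorem~\ref{homology} to the genus three surface $\Sigma_T$. Only the primes $p\mid L$ contribute. For an old pair $S$, the image of $\I_S$ contains the monomials of $W_p$ supported in $S$, by (T2). The image of $\Gamma_S$ in $\mathfrak{sp}_6(\F_p)$ also contains the monomials supported in $S$. Hence $\dim(A_T\otimes\F_p)$ is at most the number of monomials of $W_p$ and $\mathfrak{sp}_6(\F_p)$ whose support lies in no old pair. This gives the following bounds.
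\[
\begin{array}{l|l|l}
T&\text{old pairs}&\text{bound for }d(A_T)\\ \hline
\{1,2,3\}&\text{none}&3w_1+3w_2+8\\
\{1,2,k\},\ k\geq4&\{1,2\}&w_1+2w_2+8\\
\{1,j,k\},\ 3\leq j<k&\{1,j\},\{1,k\}&w_2+8
\end{array}
\]
The three rows occur $1$, $g-3$ and $\binom{g-2}2$ times. In total we add at most $w_1g+w_2\binom g2+8\binom{g-1}2$ elements to $Y$, so we use at most $N$ elements. They generate $\Gamma$ by Theorem~\ref{packing}(2).
\end{proof}

\section{A generating set for $\Mod(\Sigma_g)[L]$}\label{closedsection}

On the closed surface, some of the elements added in the last proof are products of earlier ones. Let $a$ be one of the curves $a_j,b_j$, and let $m\neq j$. Choose a curve $c$ in $\Sigma_{\{j,m\}}$ that bounds a pair of pants together with $a$ and $\partial h_m$. Put
\[
\beta(m,a)=t_ct_a^{-1}\in\I_{\{j,m\}}.
\]

\begin{lemma}\label{push}
The elements $t_{\partial h_m}$ and $\beta(m,a)$ lie in the subgroup generated by $\D$ and the groups $\I_{\{i,i'\}}$ with $i,i'\neq m$.
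\end{lemma}
\begin{proof}
We work in $\Mod(\Sigma_g)$. Let $S=\{1,\dots,g\}\setminus\{m\}$. In the closed surface, $\Sigma_S$ and $h_m$ are separated by an annulus. Thus both elements are supported in the planar surface $Z$ obtained from $\Sigma_S$ by removing the handles other than $h_j$ and cutting along $a$.

View $Z$ as a disk with holes in convex position, where the two copies of $a$ are adjacent and take the place of the hole $j$. Then $\Mod(Z)$ is generated by the twists about the curves surrounding the convex hulls of one or two holes. Each of these curves lies in some $\Sigma_{\{i,i'\}}$ with $i,i'\neq m$. It is either separating, or parallel to $a$, or forms a bounding pair with $a$. So each generator has the form $t_a^e f$ with $f\in\I_{\{i,i'\}}$.

The twist $t_a$ commutes with all these elements $f$, and no nonzero power of it acts trivially on homology. Therefore every element of the Torelli group supported in $Z$ lies in the subgroup generated by the elements $f$.
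\end{proof}

\begin{theorem}\label{closed}
For $g\geq1021$, the group $\Mod(\Sigma_g)[L]$ is generated by $N-2g-\epsilon$ elements.
\end{theorem}
\begin{proof}
It is enough to find this many elements that generate $\Gamma$ together with $\D$. We repeat the proof of Theorem~\ref{bordered}, this time starting with the subgroup $G$ generated by $Y$ and $\D$. Nothing changes until we reach the triples that contain $g$. At that point $G$ contains $\I_{\{i,i'\}}$ for all $i,i'<g$. By Lemma~\ref{push}, it contains $t_{\partial h_g}$ and all the elements $\beta(g,a)$. At a triple $T$, we may divide $A_T$ by the classes of those of these elements that lie in $\Gamma_T$. Their images in $W_p$ are given by (T3).

For $T=\{1,2,g\}$, we use $\beta(g,a)$ with $a\in\{a_1,b_1,a_2,b_2\}$. Their images in $W_p$ are independent modulo the monomials supported in the old pair. If $W_p=B_3/\langle1\rangle$, the image $\bar a_g\bar b_g$ of $t_{\partial h_g}$ is a fifth independent element. If $4\nmid L$, the bound for $d(A_T)$ therefore drops from $27$ to $23$. If $4\mid L$, the bound drops from $38$ to $33$ at the prime $2$, and it is at most $23$ at the odd primes. We save $4+\epsilon$ generators.

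For $T=\{1,j,g\}$ with $3\leq j\leq g-1$, the images of $\beta(g,a_j)$ and $\beta(g,b_j)$ in $W_p$ are independent modulo the monomials supported in $\{1,j\}$ or in $\{1,g\}$. We save two generators for each of these $g-3$ triples.

At the last triple $T=\{1,g-1,g\}$, the subgroup $G$ also contains $\I_{\{i,i'\}}$ for all $i,i'\neq g-1$. By Lemma~\ref{push}, it contains $\beta(g-1,a_g)$ and $\beta(g-1,b_g)$. Modulo the same monomials, their images are independent of each other and of the two images already used. We save two more generators.

Altogether we save $4+\epsilon+2(g-3)+2=2g+\epsilon$ generators, as required.
\end{proof}

Theorems A and B follow from Theorems~\ref{lower}, \ref{bordered} and~\ref{closed}. For Corollary C, the Birman exact sequence shows that $\Mod(\Sigma_{g,*})[L]$ is an extension of $\Mod(\Sigma_g)[L]$ by $\pi_1(\Sigma_g)$. It is therefore generated by $N-\epsilon$ elements. It is also the quotient of $\Gamma$ by the boundary twist, so its abelianization needs at least $N-\epsilon$ generators, by the proof of Theorem~\ref{lower}.

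\begin{thebibliography}{99}

\bibitem{apy} T. Altun\"oz, M. Pamuk, O. Y\i ld\i z, \emph{Generating the mapping class group of a nonorientable surface by two elements or by three involutions}, arXiv:2104.10958.

\bibitem{ba} Zs. Baranyai, \emph{On the factorization of the complete uniform hypergraph}, in: Infinite and Finite Sets, Vol. I, North-Holland, 1975, 91--108.

\bibitem{bms} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem{bk} R. \.I. Baykur, M. Korkmaz, \emph{The mapping class group is generated by two commutators}, arXiv:1908.11306.

\bibitem{bfp} N. Broaddus, B. Farb, A. Putman, \emph{Irreducible Sp-representations and subgroup distortion in the mapping class group}, Comment. Math. Helv. 86 (2011), 537--556.

\bibitem{cp} T. Church, A. Putman, \emph{Generating the Johnson filtration}, Geom. Topol. 19 (2015), 2217--2255.

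\bibitem{de} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris 287 (1978), A203--A208.

\bibitem{fm} B. Farb, D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{hs} A. Hajnal, E. Szemer\'edi, \emph{Proof of a conjecture of P. Erd\H{o}s}, in: Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{his} S. Hirose, M. Sato, \emph{A minimal generating set of the level 2 mapping class group of a non-orientable surface}, arXiv:1306.5382.

\bibitem{j1} D. Johnson, \emph{Homeomorphisms of a surface which act trivially on homology}, Proc. Amer. Math. Soc. 75 (1979), 119--125.

\bibitem{j2} D. Johnson, \emph{An abelian quotient of the mapping class group $\I_g$}, Math. Ann. 249 (1980), 225--242.

\bibitem{j3} D. Johnson, \emph{Quadratic forms and the Birman--Craggs homomorphisms}, Trans. Amer. Math. Soc. 261 (1980), 235--254.

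\bibitem{j4} D. Johnson, \emph{Conjugacy relations in subgroups of the mapping class group and a group-theoretic description of the Rochlin invariant}, Math. Ann. 249 (1980), 243--263.

\bibitem{j5} D. Johnson, \emph{The structure of the Torelli group I: A finite set of generators for $\I$}, Ann. of Math. 118 (1983), 423--442.

\bibitem{j6} D. Johnson, \emph{The structure of the Torelli group III: The abelianization of $\I$}, Topology 24 (1985), 127--144.

\bibitem{ka} N. Kawazumi, \emph{Cohomological aspects of Magnus expansions}, arXiv:math/0505497.

\bibitem{ko} M. Korkmaz, \emph{Mapping class group is generated by three involutions}, arXiv:1904.08156.

\bibitem{ma} D. Margalit, \emph{Problems, questions, and conjectures about mapping class groups}, arXiv:1806.08773.

\bibitem{me} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973), 239--264.

\bibitem{p1} A. Putman, \emph{Small generating sets for the Torelli group}, Geom. Topol. 16 (2012), 111--125.

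\bibitem{p2} A. Putman, \emph{The abelianization of the level $L$ mapping class group}, arXiv:0803.0539.

\bibitem{p3} A. Putman, \emph{The Picard group of the moduli space of curves with level structures}, Duke Math. J. 161 (2012), 623--674.

\bibitem{sa} M. Sato, \emph{The abelianization of the level $d$ mapping class group}, J. Topol. 3 (2010), 847--882.

\bibitem{sv} B. Sury, T. N. Venkataramana, \emph{Generators for all principal congruence subgroups of $SL(n,\Z)$ with $n\geq3$}, Proc. Amer. Math. Soc. 122 (1994), 355--358.

\bibitem{sz} B. Szepietowski, \emph{A finite generating set for the level 2 mapping class group of a nonorientable surface}, arXiv:1108.3927.

\bibitem{ti} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris 283 (1976), A693--A695.

\bibitem{ww} J. Wiegold, J. S. Wilson, \emph{Growth sequences of finitely generated groups}, Arch. Math. 30 (1978), 337--343.

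\end{thebibliography}

\end{document}
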